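\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact moment Lyapunov exponents for the\\ Parabolic Anderson Model with integrable\\ time correlation and signed initial measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the Parabolic Anderson Model on $\R^d$, in the Skorohod sense, with a homogeneous Gaussian noise whose temporal covariance is integrable and whose spatial covariance satisfies Dalang's condition. We prove that the moment Lyapunov exponent of every real order $p>0$ exists, and is the same for all non-zero non-negative initial measures of subexponential growth. Under a Cram\'er-type condition on the spatial covariance, it is also the same for every non-zero \emph{signed} measure of subexponential growth. We bound the exponent by a variational quantity which is sharp for the second moment at weak coupling. Finally, we show that for each $p\neq1$ the exponent vanishes at weak coupling if and only if the spatial covariance satisfies a Hardy inequality.
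\end{abstract}

\noindent{\em MSC 2020:} Primary 60H15; Secondary 60H07, 37H15.

\noindent{\em Keywords:} Parabolic Anderson Model, rough initial conditions, Lyapunov exponents, Gaussian multiplicative chaos, phase transition.

\section{Introduction}

This article concerns the large-time behaviour of the Skorohod solution of
\begin{equation}\label{E:heat}
\frac{\partial u}{\partial t}=\frac12\Delta u+\lambda u\dot W,\quad t>0,\ x\in\R^d,\qquad u(0,\cdot)=u_0,
\end{equation}
where $\lambda\neq0$ and $\dot W$ is a centered Gaussian noise with covariance $\gamma(t-s)f(x-y)$. The functions $\gamma$ and $f$ are even, locally integrable, non-negative, non-negative definite and not a.e.\ zero. We write $\mu$ for the spectral measure of $f$. We assume throughout that
\begin{equation}\label{E:Dalang}
\Upsilon(\beta):=(2\pi)^{-d}\int_{\R^d}\frac{\mu(\ud\xi)}{\beta+|\xi|^2}<\infty\quad(\beta>0),\qquad \Gamma:=\int_\R\gamma(s)\,\ud s<\infty,
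\end{equation}
and that $u_0$ is a signed Borel measure with
\begin{equation}\label{E:subexp}
\int_{\R^d}e^{-\beta|y|}\,|u_0|(\ud y)<\infty\quad\text{for all }\beta>0.
\end{equation}
For $p>0$ we put $\|X\|_p=(\E|X|^p)^{1/p}$. We denote by $G(t,x)$ the heat kernel of $\frac12\Delta$, by $P_t$ its semigroup, and we set $f_\eps=P_\eps f$.

Balan and Chen \cite[Theorem 1.1]{BC} constructed the solution for measure-valued data. Under \eqref{E:Dalang} and \eqref{E:subexp}, part (b) of their theorem states that, for $p\ge2$,
\begin{equation}\label{E:BC}
\limsup_{t\to\infty}\frac1t\log\|u(t,x)\|_p\le\inf\big\{\beta>0:\Upsilon(2\beta)<[4\lambda^2(p-1)\Gamma]^{-1}\big\}.
\end{equation}
Part (c) states that the left-hand side vanishes for small $\lambda$ if $\Upsilon(0)<\infty$. They leave open the problem of lower bounds for Dirac initial data \cite[Remark 1.4(d)]{BC}.

Exact asymptotics are known for non-negative data in two settings. For noise which is white in time, the exponents of integer order were identified by Huang, L\^e and Nualart \cite{HLNw}, and second moment bounds for measure data are given in \cite{CK}. Real orders are treated in \cite{DT,GL} for space-time white noise, and in \cite{BCCK} on more general state spaces. For $\gamma(t)=|t|^{-\alpha_0}$ and $f$ homogeneous under scaling, the growth is superexponential and was determined in \cite{Chen,Le,HLNc}. The first group of works uses the Markov property and the second uses scaling. Neither is available for a general integrable $\gamma$. We are not aware of an earlier exact growth rate for data of varying sign.

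Our goal is to replace parts (b) and (c) of the theorem of Balan and Chen by a limit and by a necessary and sufficient condition, for all $p>0$ and for the same class of initial measures. For signed measures we use the Cram\'er-type condition
\begin{equation}\label{E:Cramer}
\limsup_{|y|\to\infty}f_{\eps_0}(y)<f_{\eps_0}(0)\quad\text{for some }\eps_0>0 .
\end{equation}
It holds if $f$ vanishes at infinity. By the Riemann--Lebesgue lemma, it holds if $\mu$ is not singular with respect to Lebesgue measure. It also holds if $f(y)\to\infty$ as $y\to0$, as assumed in \cite{BC}, and $f$ is bounded outside a compact set.

The existence of the limit rests on a stability estimate: a change of the temporal covariance which is small on average has a small effect on the growth of every moment. For signed data we split off a weak independent part of the noise, and use it to create a deep potential well during a short initial period. The well turns $u_0$ into a multiple of a positive ground state, up to an exponentially small error. The main difficulty is that the spectrum of $\gamma$ may have gaps, so that the noise in the initial period need not have any part independent of the future.

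The size of the exponents will be expressed through
\[
\cE(\theta)=\sup_{\|g\|_{L^2}=1}\Big\{\theta\int fg^2-\int|\nabla g|^2\Big\}\ge 0,\qquad \theta_H=\sup\{\theta\ge0:\cE(\theta)=0\},
\]
where $g\in C_c^\infty(\R^d)$. Thus $\theta_H$ is the best constant in the Hardy inequality $\theta\int fg^2\le\int|\nabla g|^2$. Our results are as follows.

\begin{theorem}\label{T:limit}
There is a function $\ell:(0,\infty)\to\R$, depending only on $\lambda$, $\gamma$ and $f$, with the following properties.

\noindent(a) For every non-zero $u_0\ge0$ satisfying \eqref{E:subexp}, every $x\in\R^d$ and every $p>0$,
\begin{equation}\label{E:limit}
\lim_{t\to\infty}\frac1t\log\|u(t,x)\|_p=\ell(p).
\end{equation}
For signed $u_0$ satisfying \eqref{E:subexp}, the upper limit is at most $\ell(p)$.

\noindent(b) If \eqref{E:Cramer} holds, then \eqref{E:limit} holds for every non-zero signed measure $u_0$ satisfying \eqref{E:subexp}, every $x\in\R^d$ and every $p>0$.
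\end{theorem}

\begin{theorem}\label{T:size}
(a) For every $p\ge2$, we have $0\le\ell(p)\le\frac12\cE\big((p-1)\lambda^2\Gamma\big)$.

\noindent(b) For every $\rho\in(0,1)$ there is $\lambda_0>0$ such that $\ell(2)\ge\frac12\cE\big((1-\rho)\lambda^2\Gamma\big)$ for $|\lambda|\le\lambda_0$.
\end{theorem}

\begin{theorem}\label{T:phase}
(a) If $\theta_H>0$, then $\ell(p)=0$ whenever $\max(p-1,1)\,\lambda^2\Gamma\le\theta_H$.

\noindent(b) If $\theta_H=0$, then for every $\lambda\ne0$ we have $\ell(p)<0$ for $0<p<1$ and $\ell(p)>0$ for $p>1$.
\end{theorem}

\begin{remark}\label{R:main}\normalfont
(a) By \eqref{E:form} below, $\frac12\cE(\theta)\le\inf\{\beta>0:\Upsilon(2\beta)<1/\theta\}$. So Theorem \ref{T:size}(a) implies \eqref{E:BC} with $4$ replaced by $1$. For $f(y)=|y|^{-\alpha}$ with $0<\alpha<2\wedge d$, scaling gives
\[
\ell(2)\sim\tfrac12\cE(1)(\lambda^2\Gamma)^{2/(2-\alpha)}\quad\text{as }\lambda\to0.
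\]
All three theorems apply to $u_0=\delta_0$.

(b) The condition $\Upsilon(0)<\infty$ is strictly stronger than $\theta_H>0$. For $d\ge3$ and $f(y)=(1+|y|^2)^{-1}$ we have $\Upsilon(0)=\infty$. We show in Section \ref{S:size} that for this $f$ and every integrable $\gamma$,
\begin{equation}\label{E:example}
\ell(2)=0\quad\Longleftrightarrow\quad\lambda^2\Gamma\le(d-2)^2/4 .
\end{equation}
The arXiv versions of \cite{CK,HLNw} state that $\Upsilon(0)<\infty$ is necessary for a phase transition when the noise is white in time. The proof of Theorem \ref{T:size}(a) covers white noise, and shows that this example is an exception. Hardy's inequality has been used for white-in-time polymers in \cite{CRW}.

(c) Theorem \ref{T:phase}(b) always applies when $d\le2$. For environments independent in time, results of this type go back to \cite{CV,La10,La11}. Junk and Lacoin \cite{JL2} proved that, for lattice polymers in an i.i.d.\ environment, the critical point is trivial exactly when the $L^2$ critical point is.

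(d) Some hypothesis is needed in Theorem \ref{T:limit}(b). If $f\equiv1$, then $u(t,x)$ is $P_tu_0(x)$ times the solution with initial value $1$. Hence $u_0=\cos(y_1)\,\ud y$ has exponent $\ell(p)-\frac12$ at $x=0$. We do not know whether \eqref{E:Cramer} can be weakened to the absence of periods of $f$. We also do not obtain a closed formula for $\ell(p)$.
\end{remark}

Section \ref{S:back} represents the solution as a Gaussian chaos on path space. The two parts of Theorem \ref{T:limit} are proved in Sections \ref{S:pos} and \ref{S:signed}, and Theorems \ref{T:size} and \ref{T:phase} in Sections \ref{S:size} and \ref{S:phase}. Two deterministic lemmas are placed in the appendix.

We write $Q=[-\frac12,\frac12]^d$ and $c_0=(2\pi)^{-d/2}e^{-d/2}$, so that $G(1,y-z)\ge c_0$ for $y,z\in Q$. A function is identified with the measure having that density. A bounded function of time is also identified with the corresponding multiplication operator, and inequalities between operators refer to quadratic forms. We use freely that $\|\cdot\|_p^{p\wedge1}$ is subadditive.

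\section{Background}\label{S:back}

Let $\mathsf B_I^{y,z}$ be the law of the Brownian bridge from $y$ to $z$ on a time interval $I$. For measures $\nu,\nu'$ on $\R^d$, set
\[
\sP_I^{\nu,\nu'}=\iint G(|I|,z-y)\,\mathsf B_I^{y,z}\,\nu(\ud y)\nu'(\ud z),\qquad \sP_t^{\nu,\nu'}=\sP_{[0,t]}^{\nu,\nu'}.
\]
A \emph{mixture} is a non-zero finite measure $\int\mathsf B_I^{y,z}\pi(\ud y,\ud z)$ with $\pi\ge0$. A signed measure $m$ on paths is \emph{admissible} if $|m|$ is dominated by a mixture.

Let $A\ge0$ be a bounded self-adjoint operator on the real space $L^2([0,t])$. Denote by $W_A$ the isonormal process over the Hilbert space $\cH_A$ defined by
\[
\langle\psi,\psi'\rangle_A=(2\pi)^{-d}\int_{\R^d}\big\langle A\cF\psi(\cdot,\xi),\cF\psi'(\cdot,\xi)\big\rangle_{L^2([0,t])}\,\mu(\ud\xi),
\]
where $\cF$ is the spatial Fourier transform. The noise $\lambda W$ corresponds to convolution by $\lambda^2\gamma$, an operator bounded by $\lambda^2\Gamma$. A multiplication operator corresponds to a noise which is white in time. The inequality $2|g(s)g(r)|\le g(s)^2+g(r)^2$ gives Schur's bound: if $S$ has a symmetric kernel $S(s,r)$, then
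\begin{equation}\label{E:Schur}
-w\le S\le w,\qquad w(s)=\int|S(s,r)|\,\ud r.
\end{equation}

For a continuous path $\omega$ and $\eps>0$, let $h^\eps_\omega(s,y)=G(\eps/2,y-\omega_s)$. The kernel $K_A^\eps(\omega,\omega')=\langle h^\eps_\omega,h^\eps_{\omega'}\rangle_A$ is bounded and continuous. If $A$ has kernel $A(s,r)$, it equals $\iint A(s,r)f_\eps(\omega_s-\omega'_r)\,\ud s\,\ud r$. For a finite signed measure $m$ on paths, define
\[
Z_A^\eps(m)=\int\exp\Big\{W_A(h^\eps_\omega)-\tfrac12K^\eps_A(\omega,\omega)\Big\}\,m(\ud\omega).
\]
Its $n$-th chaos kernel is $\frac1{n!}\int(h^\eps_\omega)^{\otimes n}m(\ud\omega)$, and $\|Z_A^\eps(m)\|_2^2=\iint e^{K_A^\eps}\,\ud m\,\ud m$. If $D\ge0$, we realize $W_{A+D}$ as the independent sum $W_A+W_D$, and write $\E_D$ for integration over $W_D$. Then
\begin{equation}\label{E:cond}
Z_A^\eps(m)=\E_D\,Z_{A+D}^\eps(m).
\end{equation}

Nelson's hypercontractivity theorem \cite[Chapter 5]{Janson} states that $\|F\|_r^2\le\sum_n(r-1)^n\|F_n\|_2^2$ for $r\ge2$, where $F_n$ are the chaos components of $F$. As observed by L\^e \cite{Le}, it follows that
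\begin{equation}\label{E:hyper}
\|Z_A^\eps(m)\|_r\le\|Z^\eps_{(r-1)A}(m)\|_2,\qquad r\ge2.
\end{equation}

\begin{lemma}\label{L:white}
For $b,\delta>0$ there is $C$ such that, for all $t\ge1$, $\eps>0$, all functions $0\le w\le b$ and all mixtures $m$ of mass one,
\[
\log\|Z^\eps_w(m)\|_2\le\delta t+C\Big(1+\int_0^tw\Big).
\]
\end{lemma}

\begin{proof}
By Minkowski's inequality, we may assume that $m$ is a single bridge. Then
\[
\|Z_w^\eps(m)\|_2^2=\mathbf E\exp\int_0^tw(s)f_\eps(\sqrt2\,\beta_s)\,\ud s,
\]
where $\beta$ is a bridge from $0$ to $0$. On $[0,t/2]$ its law has density at most $2^{d/2}$ with respect to that of a Brownian motion $B$. By the Cauchy--Schwarz inequality and time reversal, it suffices to bound $\mathbf E\exp\int_0^{t/2}2w(s)f_\eps(\sqrt2B_s)\,\ud s$.

We have $\sup_y\mathbf Ef_\eps(y+\sqrt2B_s)\le k(s):=f_{2s}(0)$. The function $k$ is nonincreasing, and $\int_0^\infty e^{-s}k(s)\,\ud s=\Upsilon(1)<\infty$. Choose $\tau\le\frac12$ with $2b\int_0^\tau k\le\frac12$, and cut $[0,t/2]$ into at most $t/\tau$ intervals $J$ of length at most $\tau$. For any $\tau'>0$, and from any starting time in $J$ and any starting point, the remaining integral over $J$ has mean at most
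\[
\alpha_J=\min\Big\{\frac12,\ 2b\int_0^{\tau'}k+2k(\tau')\int_Jw\Big\}.
\]
Expanding the exponential and using the Markov property (Khas'minskii's lemma), we see that $J$ contributes a factor at most $(1-\alpha_J)^{-1}\le e^{2\alpha_J}$. Multiply these factors and take $\tau'$ small.
\end{proof}

Consequently, if $0\le A\le b$, $t\ge1$ and $m$ is a mixture of mass one, then
\begin{equation}\label{E:crude}
\big|\log\|Z^\eps_A(m)\|_p\big|\le C_{b,p}\,t,\qquad p>0.
\end{equation}
Indeed, the upper bound follows from \eqref{E:cond}, \eqref{E:hyper} and the lemma. The lower bound follows from $\E Z_A^\eps(m)=1$; for $p<1$, interpolate the $L^1$ norm between $L^p$ and $L^2$.

Let $m$ be admissible. The kernels $K_A^\eps$, and hence $e^{K_A^\eps}$, increase in the non-negative definite order as $\eps\downarrow0$. So $N(\eps)=\|Z_A^\eps(m)\|_2^2$ is monotone and bounded. Since $\E[Z_A^\eps(m)Z_A^{\eps'}(m)]=N(\frac{\eps+\eps'}2)$, the variables $Z_A^\eps(m)$ converge in $L^2$. By \eqref{E:crude} they converge in every $L^p$. The limit $Z_A(m)$ is linear in $m$, is non-negative if $m\ge0$, and satisfies \eqref{E:cond}, \eqref{E:hyper} and \eqref{E:crude}. We abbreviate
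\[
Z_A(t;\nu,\nu')=Z_A(\sP_t^{\nu,\nu'}).
\]

The solution of \eqref{E:heat} is the sum of the chaos series whose kernels are the symmetrizations of
\[
\lambda^nG(t-t_n,x-x_n)\cdots G(t_2-t_1,x_2-x_1)P_{t_1}u_0(x_1)1_{\{0<t_1<\dots<t_n<t\}};
\]
see \cite[Section 2]{BC}. Apart from the factor $\lambda^n$, these are the finite-dimensional densities of $\sP_t^{u_0,\delta_x}$. Therefore
\begin{equation}\label{E:rep}
u(t,x)=Z_A(t;u_0,\delta_x),\qquad A=\text{convolution by }\lambda^2\gamma.
\end{equation}
In particular $|u|\le u_+$, where $u_+$ is the solution started from $|u_0|$.

\section{Non-negative initial measures}\label{S:pos}

In this section we prove Theorem \ref{T:limit}(a). We first estimate the effect of adding an independent noise.

\begin{lemma}\label{L:mixed}
For $b,p,\delta>0$ and $q\ge2$ there is $C$ such that, for all $t\ge1$, all mixtures $m$, all $0\le A\le b$, and all $0\le D\le w\le b$ with $w$ a function,
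\[
\Big\|\big(\E_D[Z_{A+D}(m)^q]\big)^{1/q}\Big\|_p\le\|Z_A(m)\|_p\exp\Big\{\delta t+C\Big(1+\int_0^tw\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
We may assume that $m$ has mass one. We work with fixed $\eps$, which we omit from the notation; the constants will not depend on it. Let $Z=Z_A(m)$ and
\[
\pi(\ud\omega)=Z^{-1}e^{W_A(h_\omega)-K_A(\omega,\omega)/2}m(\ud\omega).
\]
This is a random probability measure, and $Z_{A+D}(m)=Z\,Z_D(\pi)$. Let $N>q-1$ and $\theta=(q-1)/N$. By \eqref{E:hyper} applied to $W_D$, and by Jensen's inequality,
\[
\big(\E_D[Z_D(\pi)^q]\big)^{2/q}\le\iint e^{(q-1)K_D}\,\ud\pi\,\ud\pi\le\Big(\iint e^{NK_D}\,\ud\pi\,\ud\pi\Big)^\theta.
\]
Hence $(\E_D[Z_{A+D}(m)^q])^{1/q}\le Z^{1-\theta}S^\theta$, where $S^2=\E_{ND}[Z_{A+ND}(m)^2]$. By H\"older's inequality, the left-hand side in the lemma is at most $\|Z\|_p\,(\|S\|_p/\|Z\|_p)^\theta$.

Let $r=p\vee2$. By Jensen's inequality, \eqref{E:hyper}, \eqref{E:cond} and the Cauchy--Schwarz inequality,
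\[
\|S\|_p\le\|Z_{A+ND}(m)\|_r\le\|Z_{(r-1)(b+Nw)}(m)\|_2\le\|Z_{2(r-1)b}(m)\|_2^{1/2}\,\|Z_{2(r-1)Nw}(m)\|_2^{1/2}.
\]
Lemma \ref{L:white} with $\delta=1$, together with \eqref{E:crude}, now gives
\[
\log(\|S\|_p/\|Z\|_p)\le C_1t+C_N\Big(1+\int_0^tw\Big),
\]
where $C_1$ does not depend on $N$. Choose $N$ so that $\theta C_1\le\delta$, and let $\eps\to0$.
\end{proof}

\begin{proposition}\label{P:stab}
For $b,p,\delta>0$ there is $C$ such that, for all $t\ge1$, all mixtures $m$, and all $0\le A,A'\le b$ with $-w\le A'-A\le w$ for a function $0\le w\le b$,
\[
\big|\log\|Z_{A'}(m)\|_p-\log\|Z_A(m)\|_p\big|\le\delta t+C\Big(1+\int_0^tw\Big).
\]
\end{proposition}

\begin{proof}
Both $A$ and $A'$ lie below $A+w$, at distance at most $2w$. So we may assume that $A'=A+D$ with $0\le D\le w$. Write $Z=Z_A(m)$ and $Z'=Z_{A'}(m)$. Lemma \ref{L:mixed} with $q=p\vee2$ bounds $\|Z'\|_p/\|Z\|_p$ from above. If $p\ge1$, then $\|Z\|_p\le\|Z'\|_p$ by \eqref{E:cond}.

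If $p<1$, define $\vartheta\in(0,1)$ by $1=\frac\vartheta p+\frac{1-\vartheta}2$. Then
\[
Z=\E_DZ'\le(\E_DZ'^p)^{\vartheta/p}(\E_DZ'^2)^{(1-\vartheta)/2},
\]
so that $\|Z\|_p\le\|Z'\|_p^\vartheta\,\|(\E_DZ'^2)^{1/2}\|_p^{1-\vartheta}$. Apply Lemma \ref{L:mixed} to the last factor and rearrange.
\end{proof}

In the next result the temporal kernel may change sign. This will be needed in Section \ref{S:signed}.

\begin{proposition}\label{P:limit}
Let $a\in L^1(\R)$ be even with $\hat a\ge0$, let $A$ be convolution by $a$, and let $p>0$. There is $\ell_a(p)\in\R$ such that
\[
\lim_{t\to\infty}\frac1t\log\|Z_A(t;\nu,\nu')\|_p=\ell_a(p)
\]
for all non-zero $\nu,\nu'\ge0$ such that $\nu$ satisfies \eqref{E:subexp} and $\nu'$ is finite with compact support.
\end{proposition}

\begin{proof}
For $j\in\mathbb Z^d$, let $x_t(j)=\log\|Z_A(t;1_Q,1_{Q+j})\|_p$. Define $\ell_a=\limsup_{t\to\infty}t^{-1}\sup_jx_t(j)$, which is finite by \eqref{E:crude}.

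{\em Step 1. (lower bound)} Fix $L\ge1$ and $j$. Let $n=\lfloor(t-1)/(L+1)\rfloor$. Consider the blocks $I_i=[i(L+1)-L,\,i(L+1)]$ for $1\le i\le n$, and put $A'=\sum_i1_{I_i}A1_{I_i}$. The noise $W_{A'}$ is independent on different blocks and vanishes outside them.

Restrict to paths which go from $Q$ to $Q+j$ in odd blocks, and from $Q+j$ to $Q$ in even blocks. The Markov property gives
\[
Z_{A'}(t;\nu,\nu')\ge c\,c_0^n\,X_1\cdots X_n,
\]
where $c>0$ does not depend on $t$ and the $X_i$ are independent. Each $X_i$ has the law of $Z_A(L;1_Q,1_{Q+j})$; for even $i$ this uses the reflection $y\mapsto j-y$.

By \eqref{E:Schur}, $-w\le A-A'\le w$, where $w\le\|a\|_{L^1}$ and
\[
\int_0^tw\le n\int(|r|\wedge L)|a(r)|\,\ud r+(n+L+2)\|a\|_{L^1}.
\]
Thus $\eta_L:=\limsup_tt^{-1}\int_0^tw$ tends to $0$ as $L\to\infty$. By Proposition \ref{P:stab},
\[
\liminf_{t\to\infty}\frac1t\log\|Z_A(t;\nu,\nu')\|_p\ge\frac{x_L(j)+\log c_0}{L+1}-\delta-C_\delta\eta_L .
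\]
Take the supremum over $j$, then the upper limit in $L$, and finally let $\delta\to0$. The lower limit is therefore at least $\ell_a$.

{\em Step 2. (upper bound)} By Proposition \ref{P:stab} and \eqref{E:Schur}, we may remove the noise from the first and last unit intervals:
\[
\|Z_A(t+2;\nu,\nu')\|_p=e^{o(t)}\|Z_A(t;P_1\nu,P_1\nu')\|_p .
\]
For each $\beta\in(0,1)$ we have $P_1\nu\le C_\beta e^{\beta|i|}$ and $P_1\nu'\le Ce^{-|i|^2/4}$ on $Q+i$. Put $q=p\wedge1$. Decomposing both ends into unit cubes and using stationarity, we obtain
\[
\|Z_A(t;P_1\nu,P_1\nu')\|_p^q\le C_\beta\sum_{j\in\mathbb Z^d}e^{q\beta|j|+qx_t(j)}.
\]
By \eqref{E:crude}, $x_t(j)\le Ct-|j|^2/(4t)$ for $|j|>t$ and $t$ large. So there is $R$, independent of $\beta$, such that the terms with $|j|>Rt$ add up to at most $e^{q\ell_at}$ for large $t$. The remaining terms add up to at most $e^{q(\beta R+\ell_a)t+o(t)}$. Let $\beta\to0$.
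\end{proof}

\begin{proof}[Proof of Theorem \ref{T:limit}(a)]
Apply Proposition \ref{P:limit} with $a=\lambda^2\gamma$, and use \eqref{E:rep} and $|u|\le u_+$.
\end{proof}

\section{Signed initial measures}\label{S:signed}

In this section we prove Theorem \ref{T:limit}(b). We need two tools from the appendix.

The first is a potential well. By Lemma \ref{L:well}, after replacing $u_0$ by $-u_0$ if necessary, there is a potential $V=\theta f_{\eps_0}(\cdot-y_0)$ with the following properties. The top of the spectrum of $H=\frac12\Delta+V$ is a simple eigenvalue $e_0>0$, separated from the rest by a gap $g_0>0$. Its normalized eigenfunction $\varphi>0$ satisfies $\varphi(y)\le Ce^{-2|y|}$ and $\int\varphi\,\ud u_0>0$.

Since $V$ is bounded, $e^H$ maps finite measures into $L^2$, and $L^2$ into $L^\infty$. Hence, for $s\ge1$, a finite signed measure $\nu$ and $v\in L^2$,
\begin{equation}\label{E:gap}
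\Big\|e^{-e_0s}e^{sH}\nu-\varphi\int\varphi\,\ud\nu\Big\|_{L^2}\le Ce^{-g_0s}|\nu|(\R^d),\qquad\|e^{sH}v\|_{L^\infty}\le Ce^{e_0s}\|v\|_{L^2}.
\end{equation}

The second tool is a band-limited substitute for the indicator of a time interval. Given $\eta>0$ and $\sigma\in(0,1)$, Lemma \ref{L:cutoff} provides integrable functions $\zeta_\sigma:\R\to[0,1]$, depending on $t$. Their Fourier transforms are supported in $[-\eta,\eta]$, they satisfy $|\zeta_\sigma'|\le\eta$, and
\begin{gather}
\int_\R\big|\zeta_\sigma-1_{[-\sigma t,\sigma t]}\big|=o(t),\label{E:cut1}\\
\text{for each $M$ there is $\kappa>0$ such that $1-\zeta_\sigma\le e^{-Mt}$ on $[0,\kappa t]$ for large $t$.}\label{E:cut2}
\end{gather}

\begin{proof}[Proof of Theorem \ref{T:limit}(b)]
Fix $p$ and $x$. Write $a=\lambda^2\gamma$, $b_0=\lambda^2\Gamma$, $\ell=\ell(p)$, $m=\sP_t^{u_0,\delta_x}$, $u=u(t,x)$ and $u_+=u_+(t,x)$. We must show that $\underline\ell:=\liminf_tt^{-1}\log\|u\|_p\ge\ell$. Fix $\delta\in(0,1)$. All estimates below are for large $t$.

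\medskip
{\em Step 1. (splitting the noise)} The function $\hat a$ is even, continuous and non-negative, vanishes at infinity, and satisfies $\hat a\le\hat a(0)=b_0$. Let $0<\rho<\min(\delta,b_0)$. By mollifying $\sqrt{(\hat a-3\rho/2)_+}$, we find a real even Schwartz function $\mathsf r$ such that $\hat{\mathsf r}$ has compact support and
\[
\hat a-2\rho\le\hat{\mathsf r}^2\le(\hat a-\rho)_+.
\]
Let $A_1$ be convolution by $a_1=\mathsf r*\mathsf r$, and let $\ell_1=\ell_{a_1}(p)$. Let $\Pi$ be the projection of $L^2(\R)$ onto frequencies in the open set $U=\{\hat a>\rho/2\}$. Then
\[
\tfrac\rho2\Pi\le A-A_1\le2\rho.
\]

Choose $\eta$ so small that $U$ contains the closed $\eta$-neighbourhood of $\{0\}\cup\operatorname{supp}\hat{\mathsf r}$. Put $\chi=1-\zeta_\rho$. For $g\in L^2(\R)$ we have $\mathsf r*(\chi g)=\mathsf r*(\chi\Pi g)$ and $\mathsf r*g=\mathsf r*\Pi g$. The commutator of $\chi$ with convolution by $\mathsf r$ has norm at most $\eta\int|s\,\mathsf r(s)|\,\ud s$. Therefore
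\[
\|\mathsf r*(\chi g)\|_{L^2}\le\|\mathsf r*g\|_{L^2}+\eta\,\|\Pi g\|_{L^2}\int|s\,\mathsf r(s)|\,\ud s .
\]
Also $\|\mathsf r*g\|_{L^2}^2\le b_0\|\Pi g\|_{L^2}^2$. For small $\eta$, which we now fix, it follows that $A_\chi:=\chi A_1\chi\le A_1+\frac\rho4\Pi$. Thus
\begin{equation}\label{E:Dlow}
D:=A-A_\chi\ge\tfrac\rho4\Pi .
\end{equation}

From now on we restrict all operators to $L^2([0,t])$. Write $D=(A-\chi A\chi)+\chi(A-A_1)\chi$. By \eqref{E:Schur}, $D\le w$, where
\[
w(s)=2\rho+\int_0^ta(s-r)(1-\chi(s)\chi(r))\,\ud r\le2+b_0 .
\]
By \eqref{E:cut1}, $\int_0^tw\le(2+2b_0)\rho t+o(t)$. The bound $2+b_0$ does not depend on $\rho$. Hence Lemma \ref{L:mixed} and Propositions \ref{P:stab} and \ref{P:limit} allow us to fix $\rho$ so small that
\begin{equation}\label{E:step1}
|\ell_1-\ell|\le\delta,\qquad\big\|(\E_Du_+^4)^{1/4}\big\|_p\le e^{(\ell+\delta)t}.
\end{equation}
Here the noise is realized as $W_A=W_{A_\chi}+W_D$.

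\medskip
{\em Step 2. (creating the well)} Let $\sigma\in(0,\rho)$, $\zeta=\zeta_\sigma$ and $\Phi(\omega)=\int_0^t\zeta(s)V(\omega_s)\,\ud s$. Since $\Pi\zeta=\zeta$, \eqref{E:Dlow} gives
\[
|\langle g,\zeta\rangle|^2\le\frac4\rho\|\zeta\|_{L^2(\R)}^2\langle Dg,g\rangle,\qquad g\in L^2([0,t]).
\]
Consider the linear functional
\[
\psi\mapsto\int_0^t\!\!\int\zeta(s)V(y)\psi(s,y)\,\ud y\,\ud s=\frac\theta{(2\pi)^d}\int e^{i\xi\cdot y_0-\eps_0|\xi|^2/2}\langle\cF\psi(\cdot,\xi),\zeta\rangle\,\mu(\ud\xi).
\]
By the Cauchy--Schwarz inequality, it is represented by an element $h\in\cH_D$ with
\[
\|h\|_D^2\le\frac4\rho\,\theta^2f_{2\eps_0}(0)\,\|\zeta\|_{L^2(\R)}^2.
\]
Since $\|\zeta\|_{L^2}^2\le2\sigma t+o(t)$, we have $\|h\|_D^2\le2\delta t$ for all sufficiently small $\sigma$.

As $\eps\to0$, $\langle h,h_\omega^\eps\rangle_D\to\Phi(\omega)$ uniformly in $\omega$. The Cameron--Martin formula therefore gives
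\[
F:=Z_{A_\chi}(e^\Phi m)=\E_D\big[u\,e^{W_D(h)-\|h\|_D^2/2}\big],\qquad\text{so}\qquad|F|\le e^{\delta t}(\E_Du^2)^{1/2}.
\]
If $p\ge2$, then $\|(\E_Du^2)^{1/2}\|_p\le\|u\|_p$, and we set $\vartheta=1$. If $p<2$, define $\vartheta\in(0,1)$ by $\frac12=\frac\vartheta p+\frac{1-\vartheta}4$. Then
\[
(\E_Du^2)^{1/2}\le(\E_D|u|^p)^{\vartheta/p}(\E_Du_+^4)^{(1-\vartheta)/4}.
\]
In both cases, H\"older's inequality and \eqref{E:step1} yield
\begin{equation}\label{E:step2}
\|F\|_p\le e^{\delta t}\,\|u\|_p^\vartheta\,e^{(1-\vartheta)(\ell+\delta)t}.
\end{equation}

\medskip
{\em Step 3. (making the cutoffs exact)} Let $M>0$. By \eqref{E:cut2}, choose $\kappa\in(0,\rho)$ such that $\chi\le e^{-Mt}$ on $[0,\kappa t]$. Then fix $\sigma<\kappa$ as small as Step 2 requires. Next choose $\kappa'\in(0,\sigma)$ such that $1-\zeta\le e^{-Mt}$ on $[0,\tau]$, where $\tau=\kappa't$. Finally, by \eqref{E:subexp}, choose $R$ such that
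\[
\int_{|y|>Rt}G(t,x-y)\,|u_0|(\ud y)\le e^{-Mt}.
\]
Define $\tilde\chi=\chi1_{(\kappa t,t]}$, $\tilde u_0=1_{\{|y|\le Rt\}}u_0$ and
\[
\tilde\Phi(\omega)=\int_0^\tau V(\omega_s)\,\ud s+\int_\tau^t\zeta(s)V(\omega_s)\,\ud s,\qquad\tilde F=Z_{A_{\tilde\chi}}\big(e^{\tilde\Phi}\,\sP_t^{\tilde u_0,\delta_x}\big),
\]
where $A_{\tilde\chi}=\tilde\chi A_1\tilde\chi$. Realize the noises in $F$ and $\tilde F$ as $\chi W_{A_1}$ and $\tilde\chi W_{A_1}$. We claim that
\begin{equation}\label{E:step3}
\|F-\tilde F\|_p\le e^{(C_0-M)t},\quad\text{with $C_0$ independent of $M$.}
\end{equation}

Let $r=p\vee2$. The mass of $|m|$ is at most $e^{o(t)}$, and $0\le\Phi\le\tilde\Phi\le t\|V\|_\infty$. Moreover $\tilde\Phi-\Phi\le t\|V\|_\infty e^{-Mt}$. So, by \eqref{E:crude}, replacing $\Phi$ by $\tilde\Phi$ and $u_0$ by $\tilde u_0$ causes an error in $L^r$ of the size allowed in \eqref{E:step3}.

It remains to change the noise, for the measure $m'=e^{\tilde\Phi}\sP_t^{\tilde u_0,\delta_x}$. The $n$-th kernel of $Z^\eps_{A_\chi}(m')-Z^\eps_{A_{\tilde\chi}}(m')$ with respect to $W_{A_1}$ is that of $Z^\eps_{A_1}(m')$ multiplied by $\prod_i\chi(s_i)-\prod_i\tilde\chi(s_i)$. This factor lies in $[0,e^{-Mt}]$. Since $A_1\le b_0$, we may bound the norm in $\cH_{A_1}^{\otimes n}$ by the norm in $\cH_{b_0}^{\otimes n}$. The latter is an $L^2$ norm in the time variables. Hypercontractivity then gives
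\[
\|Z_{A_\chi}(m')-Z_{A_{\tilde\chi}}(m')\|_r\le e^{-Mt}\|Z_{(r-1)b_0}(m')\|_2,
\]
and \eqref{E:crude} proves the claim. We fix $M$ so that $C_0-M<-|\ell_1|$.

\medskip
{\em Step 4. (projection on the ground state)} For a bounded function $v$, define
\[
\mathcal L(v)=Z_{A_{\tilde\chi}}\Big(e^{\int_\tau^t\zeta(s)V(\omega_s)\ud s}\,\sP_{[\tau,t]}^{v,\delta_x}\Big),\qquad\mathcal M(v)=Z_{A_{\tilde\chi}}\big(\sP_{[\sigma t,t]}^{v,\delta_x}\big).
\]
The noise vanishes on $[0,\sigma t]$. By the Markov property and the Feynman--Kac formula, $\tilde F=\mathcal L(e^{\tau H}\tilde u_0)$. By \eqref{E:cut1}, for $v\ge0$,
\begin{equation}\label{E:LM}
e^{-o(t)}\mathcal M\big(e^{(\sigma t-\tau)H}v\big)\le\mathcal L(v)\le e^{o(t)}\mathcal M\big(e^{(\sigma t-\tau)H}v\big),
\end{equation}
where $o(t)$ is deterministic and does not depend on $v$.

Let $\chi_0=1_{[\rho t,t]}$. By \eqref{E:cut1}, $\int_0^t|\tilde\chi-\chi_0|=o(t)$. Since $a_1\in L^1$, \eqref{E:Schur} and Proposition \ref{P:stab} allow us to replace $\tilde\chi$ by $\chi_0$ in $\mathcal M$. For non-zero $v\ge0$ this gives
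\[
\|\mathcal M(v)\|_p=e^{o(t)}\big\|Z_{A_1}\big((1-\rho)t;P_{(\rho-\sigma)t}v,\delta_x\big)\big\|_p .
\]
Now $P_{(\rho-\sigma)t}1=1$ and $P_{(\rho-\sigma)t}\varphi\ge ct^{-d/2}1_Q$. By Proposition \ref{P:limit},
\begin{equation}\label{E:Mbounds}
\|\mathcal M(1)\|_p\le e^{(1-\rho)\ell_1t+o(t)},\qquad\|\mathcal M(\varphi)\|_p\ge e^{(1-\rho)\ell_1t-o(t)}.
\end{equation}

By \eqref{E:subexp}, $|\tilde u_0|(\R^d)\le e^{o(t)}$ and $c_t:=\int\varphi\,\ud\tilde u_0\to\int\varphi\,\ud u_0>0$. By \eqref{E:gap},
\[
e^{\tau H}\tilde u_0=e^{e_0\tau}(c_t\varphi+v_t),\qquad\|v_t\|_{L^2}\le e^{-g_0\kappa't+o(t)}.
\]
From \eqref{E:LM} and the second bound in \eqref{E:gap}, we obtain
\[
e^{e_0\tau}\mathcal L(\varphi)\ge e^{e_0\sigma t-o(t)}\mathcal M(\varphi),\qquad e^{e_0\tau}|\mathcal L(v_t)|\le e^{e_0\sigma t-g_0\kappa't+o(t)}\mathcal M(1).
\]
By \eqref{E:Mbounds}, the first term dominates the second in $L^p$ by an exponential factor. Since $e_0>0$, it follows that $\|\tilde F\|_p\ge e^{(1-\rho)\ell_1t-o(t)}$.

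By \eqref{E:step3}, the same lower bound holds for $F$. Combining it with \eqref{E:step1} and \eqref{E:step2}, we get
\[
(1-\rho)(\ell-\delta)\le\delta+\vartheta\underline\ell+(1-\vartheta)(\ell+\delta).
\]
Since $\rho<\delta$ and $\vartheta>0$ depends only on $p$, letting $\delta\to0$ gives $\underline\ell\ge\ell$.
\end{proof}

\section{The size of the exponents}\label{S:size}

In this section we prove Theorem \ref{T:size} and \eqref{E:example}. Write $\sq(g)=\int fg^2$. We have
\[
(\beta-\Delta)^{-1}f=\int_0^\infty e^{-\beta s}f_{2s}\,\ud s\le\Upsilon(\beta).
\]
Schur's test with the weight $f^{1/2}$ shows that $f^{1/2}(\beta-\Delta)^{-1}f^{1/2}$ has norm at most $\Upsilon(\beta)$. Equivalently,
\begin{equation}\label{E:form}
\sq(g)\le\Upsilon(\beta)\big(\beta\|g\|_{L^2}^2+\|\nabla g\|_{L^2}^2\big),\qquad g\in H^1(\R^d).
\end{equation}
In particular $\cE(\theta)\le\beta$ if $\theta\Upsilon(\beta)\le1$, so $\cE(\theta)\to0$ as $\theta\to0$.

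Plancherel's identity gives $\|P_sg-g\|_{H^1}^2\le(1+s)\|\nabla g\|_{L^2}^2$. Together with \eqref{E:form} and the Cauchy--Schwarz inequality, this yields, for $\rho\in(0,1)$ and $0\le s,s'\le2L$,
\begin{equation}\label{E:smooth}
\int f\,P_sg\,P_{s'}g\ge(1-\rho)\sq(g)-C_{L,\rho}\|\nabla g\|_{L^2}^2 .
\end{equation}

\begin{lemma}\label{L:transfer}
If $L>0$ and $g\ge0$ is Lipschitz with compact support and $\|g\|_{L^2}=1$, then
\[
e^{2L\ell(2)}\ge1-L\|\nabla g\|_{L^2}^2+\lambda^2\int_0^L\!\!\int_0^L\gamma(s-r)\int f\,P_{s+r}g\,P_{2L-s-r}g\;\ud y\,\ud s\,\ud r .
\]
\end{lemma}

\begin{proof}
Take $u_0=1$, and let $B,B'$ be independent Brownian motions. By \eqref{E:rep}, time reversal and Fatou's lemma,
\[
\|u(nL,0)\|_2^2\ge\E[u(nL,y)u(nL,0)]\ge\mathbf E\exp\Big\{\lambda^2\int_{[0,nL]^2}\gamma(s-r)f(y+B_s-B'_r)\,\ud s\,\ud r\Big\}.
\]
Keep only the $n$ diagonal squares of side $L$, and use $e^z\ge1+z$ on each of them. By the Markov property, the right-hand side is at least $T^n1(y)$, where
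\[
T=P_{2L}+\lambda^2\int_0^L\!\!\int_0^L\gamma(s-r)\,P_{s+r}\,f\,P_{2L-s-r}\,\ud s\,\ud r .
\]
The kernel of $T$ is non-negative. It is symmetric, by the substitution $(s,r)\mapsto(L-s,L-r)$. For $n$ a power of two, repeated use of the Cauchy--Schwarz inequality gives
\[
\langle g,Tg\rangle^n\le\langle g,T^ng\rangle\le\|g\|_{L^1}\|g\|_{L^\infty}\|u(nL,0)\|_2^2.
\]
Hence $e^{2L\ell(2)}\ge\langle g,Tg\rangle$. Finally, $\langle g,P_{2L}g\rangle\ge1-L\|\nabla g\|_{L^2}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:size}]
(a) Taking $u_0=1$ shows that $\ell(1)=0$, so $\ell(p)\ge0$. Let $\theta=(p-1)\lambda^2\Gamma$. By \eqref{E:hyper}, \eqref{E:cond} and the Feynman--Kac formula,
\[
\|Z_A^\eps(\sP_t^{1_Q,1_Q})\|_p^2\le\|Z_\theta^\eps(\sP_t^{1_Q,1_Q})\|_2^2=\langle1_{Q\times Q},e^{tH_2}1_{Q\times Q}\rangle,
\]
where $H_2=\frac12\Delta_y+\frac12\Delta_{y'}+\theta f_\eps(y-y')$. In the variables $v=y-y'$ and $v'=y+y'$, this operator is $\Delta_v+\theta f_\eps(v)+\Delta_{v'}$. Since $f_\eps$ is an average of translates of $f$, we have $H_2\le\cE(\theta)$. So the display is at most $e^{t\cE(\theta)}$. Let $\eps\to0$ and apply Proposition \ref{P:limit}.

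(b) Choose $L$ with $\int_0^L\int_0^L\gamma(s-r)\,\ud s\,\ud r\ge(1-\rho)L\Gamma$. By Lemma \ref{L:transfer} applied to $|g|$, and by \eqref{E:smooth},
\[
e^{2L\ell(2)}\ge1+L\big[(1-\rho)^2\lambda^2\Gamma\,\sq(g)-(1+C\lambda^2)\|\nabla g\|_{L^2}^2\big]
\]
for all normalized $g\in C_c^\infty$, where $C$ does not depend on $\lambda$ or $g$. If $C\lambda^2\le\rho$, taking the supremum over $g$ gives
\[
e^{2L\ell(2)}\ge1+(1+\rho)L\,\cE\big((1-\rho)^3\lambda^2\Gamma\big).
\]
For small $z\ge0$ we have $1+(1+\rho)z\ge e^z$. Hence $2\ell(2)\ge\cE((1-\rho)^3\lambda^2\Gamma)$ for small $\lambda$. Since $\rho$ is arbitrary, this proves (b).
\end{proof}

\begin{proof}[Proof of \eqref{E:example}]
Here $f(y)=\int_0^\infty e^{-s(1+|y|^2)}\ud s$ is non-negative definite, and $\Upsilon(0)=c\int f(y)|y|^{2-d}\ud y=\infty$. The best constant in the classical inequality $\theta\int g^2|y|^{-2}\le\int|\nabla g|^2$ is $(d-2)^2/4$. So Theorem \ref{T:size}(a) gives $\ell(2)=0$ when $\lambda^2\Gamma\le(d-2)^2/4$.

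Otherwise, there are $L$ and $g$ as in Lemma \ref{L:transfer} with
\[
\lambda^2\int_0^L\!\!\int_0^L\gamma(s-r)\,\ud s\,\ud r\int g^2|y|^{-2}\,\ud y>L\|\nabla g\|_{L^2}^2.
\]
Let $g_R=R^{-d/2}g(\cdot/R)$. By scaling and Fatou's lemma,
\[
\liminf_{R\to\infty}R^2\int f\,P_sg_R\,P_{s'}g_R\ge\int g^2|y|^{-2}.
\]
Lemma \ref{L:transfer}, applied to $g_R$ with $R$ large, gives $\ell(2)>0$.
\end{proof}

\section{The phase transition}\label{S:phase}

In this section we prove Theorem \ref{T:phase}. The main task is to show that $\ell(1/2)<0$ when $\theta_H=0$. We work at the regularization level $\eps=1$, and write $h_\omega=h_\omega^1$ and $K=K_A^1$. Let $\bP^\omega$ be the probability measure with density $\exp\{W_A(h_\omega)-\frac12K(\omega,\omega)\}$. Under $\bP^\omega$, the noise is shifted by $h_\omega$.

The first lemma gives a test which detects this shift. Its proof uses a Brownian version of Burke's theorem, in the spirit of \cite{OY}.

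\begin{lemma}\label{L:test}
Suppose that $\theta_H=0$. There is $c>0$ such that, for every large integer $L$ and every $j\in\mathbb Z^d$, there is an event $\mathcal B_j$, determined by the noise on $[0,L]$, with
\[
\bP(\mathcal B_j)\le e^{-cL},\qquad\int\bP^\omega(\mathcal B_j)\,\sP_L^{1_{Q+j},1}(\ud\omega)\ge\tfrac1{10}.
\]
\end{lemma}

\begin{proof}
{\em Step 1. (a trial function)} Put $\mathcal I(g)=\lambda^2\int_0^1\gamma(r)\int f_{1+r}\,g^2\,\ud y\,\ud r$. We have $\int_0^1\gamma>0$, since a non-negative definite distribution which vanishes near the origin is zero. By Jensen's inequality and \eqref{E:smooth},
\[
\int f_{1+r}\,g^2\ge\sq(P_{1+r}g)\ge\tfrac12\sq(g)-C\|\nabla g\|_{L^2}^2,\qquad0\le r\le1.
\]
Since $\theta_H=0$, there is $g\in C_c^\infty$ with
\[
3c:=\tfrac14\mathcal I(g)-2\|\nabla g\|_{L^2}^2>0.
\]
Replace $g$ by $(g^2+\eta e^{-2\sqrt{1+|y|^2}})^{1/2}$ with $\eta$ small, and normalize. We may thus assume that $g>0$, that $\|g\|_{L^2}=1$, and that $b=\nabla\log g^2$ is bounded and Lipschitz.

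{\em Step 2. (a coupling)} Let $B,B'$ be independent Brownian motions. Let $X$ solve
\[
\ud X=b(X)\,\ud s+\ud B-\ud B',
\]
where $X_0$ has density $g^2$ and is independent of $(B,B')$. Then $X$ is stationary, reversible and ergodic. It is independent of $N=B+B'$.

Let $Q_L$ be the union of the cubes $Q+j$ with $|j|_\infty\le L$, and let $m$ be Wiener measure on $[0,L]$ with uniform initial law on $Q_L$. Take $U$ uniform on $Q_L$ and independent of the rest. Set $\omega'=U+B'$ and $\omega=\omega'+X$. Then $\omega'$ has law $m$, and
\[
2(\omega_s-\omega_0)=N_s+(X_s-X_0)+\int_0^sb(X_r)\,\ud r,\qquad2B'_s=N_s-(X_s-X_0)+\int_0^sb(X_r)\,\ud r .
\]
Reversing time in $X$ and in the increments of $N$, we see that $(\omega_L-\omega_{L-s})_{s\le L}$ has the law of $B'$. So $\omega-\omega_0$ is a Brownian motion. Moreover $\omega_0=U+X_0$, with $U$ independent of $(X_0,\omega-\omega_0)$. Hence the total variation distance between the law of $\omega$ and $m$ tends to $0$ as $L\to\infty$.

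By Girsanov's theorem, on $\{\omega_0\in Q_L\}$ the law of $(\omega,\omega')$ has density
\[
\varrho=|Q_L|\,g^2(X_0)\exp\Big\{\int_0^Lb(X_s)\cdot\ud B_s+\frac12\int_0^L|b(X_s)|^2\,\ud s\Big\}
\]
with respect to $m\otimes m$. So $L^{-1}\log\varrho\to\frac12\int|b|^2g^2=2\|\nabla g\|_{L^2}^2$ in probability. Furthermore,
\[
K(\omega,\omega')\ge\lambda^2\int_0^{L-1}\!\!\int_0^1\gamma(r)f_1\big(X_s-(B'_{s+r}-B'_s)\big)\,\ud r\,\ud s .
\]
Given the past at time $s$, the inner integral has mean $\int_0^1\gamma(r)f_{1+r}(X_s)\,\ud r$. The inner integrals minus these means are bounded, and are uncorrelated at time distance greater than one. By the ergodic theorem, the right-hand side divided by $L$ tends to $\mathcal I(g)$ in probability. Thus, with probability tending to one,
\begin{equation}\label{E:gain}
\omega_0\in Q_L\quad\text{and}\quad\tfrac14K(\omega,\omega')-\log\varrho\ge2cL .
\end{equation}

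{\em Step 3. (a convex event)} Let
\[
Y=\int\exp\big\{\tfrac12W_A(h_\omega)-\tfrac18K(\omega,\omega)\big\}\,m(\ud\omega),\qquad\mathcal C=\{Y\le e^{cL}\},\qquad\psi(\omega)=\bP^\omega(\mathcal C).
\]
Since $\E Y=1$, we have $\bP(\mathcal C^c)\le e^{-cL}$. Identify $W_A$ with its Gaussian coordinates in an orthonormal basis. The conditional expectation of $Y$ given the first $n$ coordinates is a convex function of them. Taking the upper limit of these functions as the version of $Y$, the set $\mathcal C$ is convex.

Gaussian measures are log-concave \cite{Borell}: for a convex Borel set $\mathcal C$, the function $h\mapsto\log\bP(W_A+h\in\mathcal C)$ is concave. By the Cameron--Martin formula,
\begin{align*}
e^{cL}\ge\E[Y^21_{\mathcal C}]&=\iint e^{K(\omega,\omega')/4}\,\bP\Big(W_A+\frac{h_\omega+h_{\omega'}}2\in\mathcal C\Big)\,m(\ud\omega)m(\ud\omega')\\
&\ge\iint e^{K(\omega,\omega')/4}\sqrt{\psi(\omega)\psi(\omega')}\,m(\ud\omega)m(\ud\omega').
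\end{align*}

Suppose that $\int\psi\,\ud m\ge\frac9{10}$. Then $m(\psi<\frac12)\le\frac15$. For large $L$, with probability at least $\frac12$ the coupling satisfies \eqref{E:gain} together with $\psi(\omega),\psi(\omega')\ge\frac12$. The last integral is then at least $\frac14e^{2cL}$, a contradiction.

Hence $\int\bP^\omega(\mathcal C^c)\,m(\ud\omega)>\frac1{10}$. The same inequality holds with $m$ replaced by $\sP_L^{1_{Q+j},1}$ for at least one $j$. Spatial translates of $\mathcal C^c$ give the events for all $j$.
\end{proof}

We now combine the fractional moment method of \cite{CV} with repeated testing on blocks, as in \cite{JL1}. We use Kahane's inequality \cite{Kahane} in the following form: if $m\ge0$ and $K_{A'}^1\le K_A^1$ pointwise, then $\E\sqrt{Z_A^1(m)}\le\E\sqrt{Z_{A'}^1(m)}$. On path space it follows from the finite-dimensional case by approximating $m$ with empirical measures, since the kernels are bounded.

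\begin{proposition}\label{P:half}
If $\theta_H=0$, then $\ell(1/2)<0$.
\end{proposition}

\begin{proof}
For $\eps<1$ the kernel $K_A^\eps-K_A^1$ is non-negative definite. So Jensen's inequality gives $\E\sqrt{Z_A(m)}\le\E\sqrt{Z_A^1(m)}$. Since $\gamma,f\ge0$, Kahane's inequality then yields
\begin{equation}\label{E:Kahane}
\E\sqrt{Z_A(m)}\le\E\sqrt{Z^1_{A'}(m)},\qquad A'=\sum_i1_{I_i}A1_{I_i},
\end{equation}
for any disjoint intervals $I_i$ and any mixture $m$.

Let $T=L(L+1)$. Divide $[0,T]$ into $L$ blocks of length $L$, each preceded by a gap of length one, and let $A'$ be the corresponding operator. Put $Y=Z^1_{A'}(\sP_T^{1_Q,1})$. Let $\mathcal B$ be the union, over all blocks and all $|j|\le T$, of the events $\mathcal B_j$ of Lemma \ref{L:test} for the noise in that block. Then $\bP(\mathcal B)\le CLT^de^{-cL}$.

The expectation $\E[Y1_{\mathcal B^c}]$ is the average over $\omega$ of the probability of $\mathcal B^c$ for the shifted noise. This probability is a product over the blocks. Suppose that the path is in $Q+j$, with $|j|\le T$, at the start of a gap. At the end of the gap its density is at least $c_01_{Q+j}$. So the factor of the next block has conditional mean at most $1-c_0/10$. The probability that the path leaves $\bigcup_{|j|\le T}(Q+j)$ before time $T$ is at most $Ce^{-c'T}$. Hence
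\[
\E[Y1_{\mathcal B^c}]\le(1-c_0/10)^L+Ce^{-c'T}.
\]
By the Cauchy--Schwarz inequality,
\[
\E\sqrt Y\le\bP(\mathcal B)^{1/2}+\E[Y1_{\mathcal B^c}]^{1/2}\le Ce^{-c''L}.
\]
Let $Y_j=Z^1_{A'}(\sP_T^{1_Q,1_{Q+j}})\le Y$. Then
\[
s_L:=\sum_j\E\sqrt{Y_j}\le CT^d\,\E\sqrt Y+\sum_{|j|>T}\sqrt{\E Y_j}\longrightarrow0\quad\text{as }L\to\infty .
\]

Finally, place $n$ independent copies of this noise in $[0,n(T+1)]$, each preceded by a further unit gap. Let $\alpha_j$ be the supremum of $G(1,z-y)$ over $y\in Q$ and $z\in Q+j$. Then $S=\sum_j\sqrt{\alpha_j}<\infty$. Decompose the path according to the cubes it occupies at both ends of each further gap. By \eqref{E:Kahane}, subadditivity of the square root and stationarity,
\[
\E\sqrt{Z_A(n(T+1);1_Q,1_Q)}\le(Ss_L)^n.
\]
Choose $L$ with $Ss_L<1$, and apply Proposition \ref{P:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:phase}]
The function $\ell$ is nondecreasing, $p\mapsto p\,\ell(p)$ is convex, and $\ell(1)=0$.

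(a) For $p\ge2$, use Theorem \ref{T:size}(a). If $p<2$, the hypothesis gives $\ell(2)=0$, so $\ell=0$ on $[1,2]$. Convexity then gives $\ell\ge0$ on $(0,1)$, and monotonicity gives $\ell=0$ there.

(b) By Proposition \ref{P:half}, $\ell(1/2)<0$. Monotonicity gives $\ell<0$ on $(0,\frac12]$. Convexity and $\ell(1)=0$ give $\ell<0$ on $(\frac12,1)$ and $\ell>0$ on $(1,\infty)$.
\end{proof}

\appendix
\section{Two technical lemmas}

\begin{lemma}\label{L:well}
Assume \eqref{E:Cramer}, and let $u_0\ne0$ satisfy \eqref{E:subexp}. There are $\theta>0$ and $y_0\in\R^d$ such that the top of the spectrum of $\frac12\Delta+\theta f_{\eps_0}(\cdot-y_0)$ is a positive, simple, isolated eigenvalue, whose eigenfunction $\varphi>0$ satisfies $\varphi(y)\le Ce^{-2|y|}$ and $\int\varphi\,\ud u_0\neq0$.
\end{lemma}

\begin{proof}
Let $\phi=f_{\eps_0}$ and $\phi_\infty=\limsup_{|y|\to\infty}\phi(y)$. A continuous non-negative definite function with $\phi(y)=\phi(0)$ has period $y$. Hence \eqref{E:Cramer} implies that
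\[
c_r:=\inf_{|y|\ge r}(\phi(0)-\phi(y))>0\quad\text{for every }r>0.
\]

Let $e_\theta$ be the top of the spectrum of $\frac12\Delta+\theta\phi$. Trial functions supported near the origin show that $e_\theta/\theta\to\phi(0)$. So $e_\theta>\theta\phi_\infty+3$ for large $\theta$. By Weyl's theorem, the essential spectrum lies in $(-\infty,\theta\phi_\infty]$. Thus $e_\theta$ is an isolated eigenvalue. Since the semigroup is positivity improving, this eigenvalue is simple and has a positive eigenfunction $\varphi_\theta$, which is even; see \cite[Sections XIII.4 and XIII.12]{RS}. Outside a ball, $\Delta\varphi_\theta\ge4\varphi_\theta$. The maximum principle gives $\varphi_\theta(y)\le C_\theta e^{-2|y|}$.

The function $v(y)=e^{\sqrt{1+|y|^2}}$ satisfies $\Delta v\le(d+1)v$. Testing the eigenvalue equation against $v$, we find $\int(e_\theta-\theta\phi)\varphi_\theta v\le\frac{d+1}2\int\varphi_\theta v$. Hence
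\[
c_r\int_{|y|\ge r}\varphi_\theta v\le\Big(\phi(0)-\frac{e_\theta}\theta+\frac{d+1}{2\theta}\Big)\int\varphi_\theta v .
\]
The bracket tends to $0$ as $\theta\to\infty$. So $\int_{|y|\ge r}\varphi_\theta v=o(\int\varphi_\theta)$ for every $r>0$. It follows that $(\varphi_\theta*F)/\int\varphi_\theta\to F$ pointwise, for every continuous $F$ with $|F|\le Cv$.

Take $F=P_su_0$, with $s$ so small that $F\not\equiv0$. For large $\theta$ we get $P_s(\varphi_\theta*u_0)=\varphi_\theta*F\not\equiv0$. Choose $y_0$ with $\varphi_\theta*u_0(y_0)\ne0$, and set $\varphi=\varphi_\theta(\cdot-y_0)$.
\end{proof}

\begin{lemma}\label{L:cutoff}
For $\eta>0$, $\sigma\in(0,1)$ and large $t$, there are integrable functions $\zeta_\sigma:\R\to[0,1]$ with Fourier transform supported in $[-\eta,\eta]$, which satisfy $|\zeta_\sigma'|\le\eta$, \eqref{E:cut1} and \eqref{E:cut2}.
\end{lemma}

\begin{proof}
Let $S(z)=(\sin z/z)^2$, $\alpha=S(\sigma)\in(0,1)$ and $N=\lfloor\eta t/2\rfloor$. Define $\zeta_\sigma(s)$ as the probability that a binomial variable with parameters $N$ and $S(s/t)$ is at least $\alpha N$. This is a polynomial in $S(s/t)$ of degree at most $N$, without constant term. So it is integrable, and its Fourier transform is supported in $[-2N/t,2N/t]\subset[-\eta,\eta]$. Bernstein's inequality gives $|\zeta_\sigma'|\le\eta$.

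We have $S(z)>\alpha$ for $|z|<\sigma$, and $S(z)<\alpha$ for $|z|>\sigma$. By the law of large numbers, $\zeta_\sigma(tz)\to1_{\{|z|<\sigma\}}$ for $|z|\ne\sigma$. By Markov's inequality, $\zeta_\sigma(tz)\le S(z)/\alpha$. Dominated convergence gives \eqref{E:cut1}.

Finally, $1-S(z)\le z^2$. Hence, for $0\le s\le\kappa t$ with $\kappa<1$,
\[
1-\zeta_\sigma(s)\le2^N\kappa^{2(1-\alpha)N}.
\]
Taking $\kappa$ small gives \eqref{E:cut2}.
\end{proof}

\end{document}
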